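\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\oM}{\overline{\mathcal M}}
\def\d{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\st}{\mathrm{st}}
\renewcommand{\P}{\mathrm{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of Witten's conjecture for the Pixton class]{A direct proof of the generalized Witten conjecture for the Pixton class}
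\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof that the intersection numbers of the Pixton class with psi classes solve the noncommutative KdV hierarchy. Earlier proofs compare the double ramification and Dubrovin--Zhang hierarchies. Here neither hierarchy appears, and the Witten--Kontsevich theorem is not assumed. We show combinatorially that Pixton's formula satisfies a first order differential equation in the ramification data. Since the class vanishes above codimension $g$, this equation and the dilaton equation determine all the intersection numbers. We solve them in closed form, and the noncommutative KdV equation becomes a telescoping sum.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

By the theorem of Witten and Kontsevich~\cite{Wit91,Kon92}, the integrals of psi classes over the moduli spaces $\oM_{g,n}$ of stable curves are governed by the KdV hierarchy. Buryak and Rossi~\cite{BR22} proposed an extension in which one also inserts Pixton's classes $P_g^j(A)\in H^{2j}(\oM_{g,n})$, where $A=(a_1,\ldots,a_n)\in\mbZ^n$ and $\sum a_i=0$. Put
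$$
\cF^\P:=\sum_{2g-2+n>0}\sum_{j=0}^g\frac{\eps^{2g}\mu^{2j}}{n!}\sum_{\substack{A\in\mbZ^n\\\sum a_i=0}}\sum_{d_1,\ldots,d_n\ge 0}\left(\int_{\oM_{g,n}}2^{-j}P_g^j(A)\prod_{i=1}^n\psi_i^{d_i}\right)\prod_{i=1}^n t^{a_i}_{d_i},
$$
write $t_d=t^0_d$ and $x=t^0_0$, and define
$$
w^\P:=\sum_{a\in\mbZ}\frac{\d^2\cF^\P}{\d t^0_0\d t^{-a}_0}e^{iay},\qquad u^\P:=\frac{S(\eps\mu\d_x)}{S(i\eps\mu\d_x\d_y)}w^\P,\qquad S(z):=\frac{e^{z/2}-e^{-z/2}}{z}.
$$
The noncommutative KdV (ncKdV) hierarchy is the KdV hierarchy built from the Moyal product
$$
f*g:=f\exp\left(\frac{i\eps\mu}{2}(\overleftarrow{\d_x}\overrightarrow{\d_y}-\overleftarrow{\d_y}\overrightarrow{\d_x})\right)g.
$$
Its first equation is
\begin{gather}\label{eq:first}
\frac{\d u}{\d t_1}=\d_x\left(\frac{u*u}{2}+\frac{\eps^2}{12}u_{xx}\right).
\end{gather}

\begin{theorem}\label{theorem:main}
The series $u^\P$ satisfies all the equations of the ncKdV hierarchy.
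\end{theorem}

This is Conjecture~2 of~\cite{BR22}. The main theorem of that paper, Theorem~4.10, derives it from the conjectural equivalence of the double ramification (DR) and Dubrovin--Zhang (DZ) hierarchies, using the computation of the DR hierarchy in~\cite{BR21}. We prove the same conclusion with no hypothesis.\\

Two unconditional proofs are already available. In~\cite{BR23}, Buryak and Rossi established the DR/DZ equivalence for the Pixton class. Besides~\cite{BR21}, their argument uses the polynomiality of semisimple DZ hierarchies~\cite{BPS12}, the tautological relations of~\cite{BS22}, results of~\cite{BSSZ15} on DR cycles, and an extension of the theory of both hierarchies to infinite rank. Later the equivalence was proved in general~\cite{BLS24,BSS24}, which completes the argument of~\cite{BR22}. See also~\cite{BLS26} for a proof of Witten's original conjecture in this circle of ideas.\\

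Our proof works directly with Pixton's formula and has three steps.
\begin{enumerate}
\item We compute the derivative of the Pixton class with respect to $A$ (Theorem~\ref{theorem:DE}). The proof is an induction on the number of edges of a graph.
\item We turn this into equations that determine the $n$-point functions, and we write down their solution (Theorem~\ref{theorem:formula}).
\item We read off~\eqref{eq:first} from the solution. The higher flows then follow from the string and dilaton equations.
\end{enumerate}
We quote only two facts about the Pixton class: the polynomiality in $r$ that is needed to define it~\cite{JPPZ17}, and its vanishing for $j>g$~\cite{CJ18}. The earlier proofs also rely on both, already to see that the class is a partial cohomological field theory. We do not use the identification of $2^{-g}P^g_g(A)$ with the DR cycle, and the only intersection number that we take as known is $\int_{\oM_{0,3}}1=1$.\\

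Several ingredients have close predecessors. In top degree, Theorem~\ref{theorem:DE} is a form of the splitting formula of Buryak, Shadrin, Spitz and Zvonkine~\cite{BSSZ15}, and step~(2) follows their strategy for integrals over DR cycles. The function $\Phi_N$ in Section~\ref{section:formula} is their answer, in the symmetric form found by Alexandrov, Hern\'andez Iglesias and Shadrin~\cite{AHS19} in the course of a proof of Witten's conjecture. The heat operator that we apply to it is a version of Buryak's Gaussian integral~\cite{Bur17}. Its form was also suggested by a push-forward formula for the Pixton class due to Bae, Molcho and Pixton~\cite{BMP25}, which the proof does not use. Polynomiality in $A$ is due to Pixton and Zagier~\cite{Pix23} and to Spelier~\cite{Spe24}, and the shift of weights in Lemma~\ref{lemma:deletion} is the device used in~\cite{Spe24}. Janda and Wang~\cite{JW26} obtained a different recursion for pure psi integrals from the vanishing theorem of~\cite{CJ18}. To our knowledge, the differential equation and the closed formula are new in the intermediate degrees $0<j<g$.\\

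\noindent{\bf Notation}. For a finite set $I$ of markings, $A_I:=(a_i)_{i\in I}$, $a_I:=\sum_{i\in I}a_i$ and $z_I:=\sum_{i\in I}z_i$. Sums over $I\sqcup J=N$ run over ordered pairs of nonempty sets. We put $\zeta(z):=zS(z)=e^{z/2}-e^{-z/2}$.

\section{The Pixton class and the ncKdV hierarchy}

In this section, we fix the definitions and state the known results that will be used.

\subsection{The Pixton class}

Let $G_{g,n}$ be the set of isomorphism classes of stable graphs of genus $g$ with $n$ legs, and let $\xi_\Gamma\colon\oM_\Gamma\to\oM_{g,n}$ be the gluing map of $\Gamma\in G_{g,n}$. A {\it weighting mod $r$} assigns a number $w(h)\in\{0,\ldots,r-1\}$ to each half-edge and leg so that, modulo $r$, the $i$-th leg has weight $a_i$ and the weights add up to zero on each edge and at each vertex. Let $W_{\Gamma,r}$ be the set of weightings. We quote the following from \cite[Proposition~$3''$]{JPPZ17}.
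\begin{itemize}
\item[(P1)] For fixed $\Gamma$ and $A$ and any polynomial $Q$ in the weights, $r^{-h^1(\Gamma)}\sum_{w\in W_{\Gamma,r}}Q(w)$ is a polynomial in $r$ for large $r$.
\end{itemize}
We work with the rescaled classes $\sP^j_g(A):=2^{-j}P^j_g(A)$. By definition, $\sP_g(A):=\sum_{j\ge 0}\sP_g^j(A)$ is the constant term in $r$ of
\begin{gather}\label{eq:Pixton}
\sum_{\Gamma\in G_{g,n}}\sum_{w\in W_{\Gamma,r}}\frac{r^{-h^1(\Gamma)}}{|\Aut(\Gamma)|}\xi_{\Gamma*}\left[\prod_{i=1}^n e^{a_i^2\psi_i/2}\prod_{\{h,h'\}\in E(\Gamma)}\frac{1-e^{-w(h)w(h')(\psi_h+\psi_{h'})/2}}{\psi_h+\psi_{h'}}\right].
\end{gather}
The second quoted fact is the theorem of Clader and Janda~\cite{CJ18}.
\begin{itemize}
\item[(P2)] $\sP^j_g(A)=0$ for $j>g$.
\end{itemize}
The string and dilaton equations hold with the Pixton class inserted, because of the following standard property.

\begin{lemma}\label{lemma:pullback}
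If $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ forgets the last point, then $\pi^*\sP_g(A)=\sP_g(A,0)$.
\end{lemma}
\begin{proof}
A graph in $G_{g,n+1}$ is obtained from some $\Gamma\in G_{g,n}$ by attaching the last leg either to a vertex, or to a new trivalent vertex of genus $0$ inserted in a leg or an edge. The weightings of the two graphs correspond bijectively. By the comparison formula for psi classes, $\pi^*\xi_{\Gamma*}Q(\psi)$ is the sum of the graphs of the first kind, decorated by $Q$, and of one graph of the second kind for each leg or half-edge $h$, decorated by $(Q|_{\psi_h=0}-Q)/\psi_h$.

Let $f(\psi):=(1-e^{c\psi})/\psi$. For the $i$-th leg, the rule replaces $e^{c\psi}$, $c=a_i^2/2$, by $f(\psi)$, which is the factor of the new edge at $r=0$. For an edge, with $c=-w(h)w(h')/2$, the two halves give
$$
\frac{f(\psi')-f(\psi+\psi')}{\psi}+\frac{f(\psi)-f(\psi+\psi')}{\psi'}=f(\psi)f(\psi'),
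$$
which is the product of the factors of the two new edges.
\end{proof}

\subsection{The ncKdV hierarchy}

Let $L:=(\eps\d_x)^2+2u$, where the coefficients of pseudo-differential operators are multiplied using $*$. This is $\eps^2$ times the Lax operator of~\cite{BR22}. The {\it ncKdV hierarchy} is the system
\begin{gather}\label{eq:hierarchy}
\frac{\d u}{\d t_d}=K_d(u),\qquad \eps K_d(u):=\frac{1}{2(2d+1)!!}\left[\left(L^{d+1/2}\right)_+,L\right],\qquad d\ge 1.
\end{gather}
We use its basic formal properties (see, e.g.,~\cite{DM00,Ham05}). The flows commute. The expression $\eps K_d$ is a $*$-polynomial in the $(\eps\d_x)^ku$ with constant coefficients. Up to $*$-monomials in the $\d_x^ku$ multiplied by positive powers of $\eps$, $K_d$ equals $\d_x u^{*(d+1)}/(d+1)!$.

Adding a constant $c$ to $u$ replaces $L$ by $L+2c$, and $\frac{d}{dc}(L+2c)^{d+1/2}=(2d+1)(L+2c)^{d-1/2}$. Hence
\begin{gather}\label{eq:shift}
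\left.\frac{d}{dc}K_d(u+c)\right|_{c=0}=K_{d-1}(u),\qquad d\ge 2.
\end{gather}

\section{A differential equation for the Pixton class}

Here we differentiate Pixton's formula with respect to $A$, first for a single graph and then for the whole class. This section uses (P1), but not (P2).

\subsection{Sums over weightings}

Let $\Gamma=(V,E)$ be a finite oriented graph, possibly with loops and multiple edges, and let $\Lambda:=\{b\in\mbZ^V\,|\,\sum b_v=0\}$. For $e\in E$, put $\delta e:=[\text{tail of $e$}]-[\text{head of $e$}]\in\Lambda$ and introduce a formal variable $q_e$. If $\Gamma$ is connected and $b\in\Lambda$, let $Z_\Gamma(b)\in\mbQ[[q]]$ be the constant term in $r$, taken coefficientwise, of
\begin{gather}\label{eq:Z}
r^{-h^1(\Gamma)}\sum_{\substack{w\in\{0,\ldots,r-1\}^E\\\sum w_e\delta e\equiv b\bmod r}}e^{\sum q_ew_e}.
\end{gather}
It exists by (P1): give each vertex $v$ genus $1$ and a leg of weight $b_v$, and view $w_e$ as the weight of the half-edge at the head of $e$. We set $Z_\Gamma(b):=0$ if $\Gamma$ is disconnected or $b\notin\Lambda$. Define commuting invertible operators on functions $Y\colon\Lambda\to\mbQ[[q]]$ by
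$$
(\tau_eY)(b):=e^{q_e}Y(b-\delta e).
$$

\begin{lemma}\label{lemma:deletion}
For every edge $e$, we have
\begin{gather}\label{eq:deletion}
(1-\tau_e)Z_\Gamma=-q_eZ_{\Gamma\setminus e}.
\end{gather}
Every coefficient of $Z_\Gamma$ is a polynomial function on $\Lambda$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is connected. In~\eqref{eq:Z}, the operator $\tau_e$ replaces the range $0\le w_e\le r-1$ by $1\le w_e\le r$. So $1-\tau_e$ keeps only the terms with $w_e=0$ and multiplies them by $1-e^{rq_e}$. If $\Gamma\setminus e$ is connected, then $h^1(\Gamma\setminus e)=h^1(\Gamma)-1$, and $(1-e^{rq_e})/r$ has constant term $-q_e$. Otherwise, for large $r$, the terms with $w_e=0$ give either zero or the product of the expressions~\eqref{eq:Z} for the two components, and the factor $1-e^{rq_e}$ kills the constant term. This proves~\eqref{eq:deletion}.

Let $Z^{[m]}_\Gamma$ be the part of degree $m$ in $q$. Equation~\eqref{eq:deletion} expresses $Z_\Gamma^{[m]}(b)-Z^{[m]}_\Gamma(b-\delta e)$ through parts of $Z_\Gamma$ and $Z_{\Gamma\setminus e}$ of smaller degree. By induction on $m$, these differences are polynomial. Since the vectors $\delta e$ generate $\Lambda$, the function $Z^{[m]}_\Gamma$ is polynomial too.
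\end{proof}

Fix vertices $v_1,v_2$, not necessarily distinct, and let $\d:=\frac{\d}{\d b_{v_1}}-\frac{\d}{\d b_{v_2}}$. A {\it cut} is a decomposition $V=V_1\sqcup V_2$ with $v_1\in V_1$ and $v_2\in V_2$. Given a cut, let $\Gamma_1,\Gamma_2$ be the induced subgraphs and $K$ the set of edges between them. If $e\in K$ has its tail in $V_1$, put
$$
\sigma_e:=1,\qquad G_e^+:=\sum_{w\ge 0}\tau_e^w,\qquad G^-_e:=-\sum_{w<0}\tau_e^w.
$$
Otherwise, put $\sigma_e:=-1$ and interchange the definitions of $G^+_e$ and $G^-_e$. Both series are formal inverses of $1-\tau_e$. Define
\begin{gather}\label{eq:B}
B_\Gamma:=\sum_{\text{cuts}}\left(\prod_{e\in K}(-q_eG_e^+)-\prod_{e\in K}(-q_eG_e^-)\right)\left(Z_{\Gamma_1}Z_{\Gamma_2}\right).
\end{gather}
At each $b\in\Lambda$, this is a finite sum. Indeed, $\prod\tau_e^{w_e}$ contributes only if $\sum_{e\in K}\sigma_ew_e=\sum_{v\in V_1}b_v$, and the numbers $\sigma_ew_e$ are all nonnegative in the first product and all nonpositive in the second.

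\begin{lemma}\label{lemma:cuts}
We have $\d Z_\Gamma=-B_\Gamma$.
\end{lemma}
\begin{proof}
We use induction on the number of edges. If $\Gamma$ is disconnected, then both sides vanish, because for each cut either $K$ is empty or one of $\Gamma_1,\Gamma_2$ is disconnected.

If $\Gamma$ is a tree, then $Z_\Gamma(b)=e^{\sum q_ew_e(b)}$, where $w(b)\in\mbZ^E$ is the unique solution of $\sum w_e\delta e=b$. The cuts that contribute have $K=\{e\}$ with $e$ on the path from $v_1$ to $v_2$. Since $G_e^+-G_e^-=\sigma_e\sum_{w\in\mbZ}\tau_e^w$, such a cut contributes $-\sigma_eq_eZ_\Gamma$. On the other hand, $\d w_e=\sigma_e$ for the edges of this path and $\d w_e=0$ for all other edges. So the lemma holds.

Suppose that $\Gamma$ has a cycle, so that $\sum c_e\delta e=0$ for some nonzero $c\in\mbZ^E$. The identity $(1-\tau_e)B_\Gamma=-q_eB_{\Gamma\setminus e}$ holds cut by cut. For $e\in K$, it follows from $(1-\tau_e)G^\pm_e=1$, and for $e\notin K$, from~\eqref{eq:deletion} applied to $\Gamma_1$ or $\Gamma_2$. By~\eqref{eq:deletion} and the induction hypothesis, $Y:=\d Z_\Gamma+B_\Gamma$ is therefore fixed by every $\tau_e$. Thus $Y=\prod\tau_e^{c_e}Y=e^{\sum c_eq_e}Y$, which forces $Y=0$.
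\end{proof}

\subsection{The equation}

For $a\in\mbZ$, let $C(a)$ be the set of tuples $k=(k_1,\ldots,k_p)$, $p\ge 1$, of nonzero integers that all have the same sign and add up to $a$. In particular, $C(0)=\emptyset$. Put
$$
c(k):=\sgn(a)\frac{|k_1\cdots k_p|}{p!},\qquad k\in C(a).
$$

\begin{theorem}\label{theorem:DE}
The class $\sP_g(A)$ is polynomial in $A$. For distinct $s,t\in N=\{1,\ldots,n\}$, we have
\begin{multline}\label{eq:DE}
\left(\frac{\d}{\d a_s}-\frac{\d}{\d a_t}\right)\sP_g(A)=(a_s\psi_s-a_t\psi_t)\sP_g(A)\\
-\sum_{\substack{I\sqcup J=N\\s\in I,\,t\in J}}\sum_{k\in C(a_I)}c(k)\sum_{g_1+g_2+p-1=g}\gl_*\big(\sP_{g_1}(A_I,-k)\otimes\sP_{g_2}(A_J,k)\big).
\end{multline}
Here $\gl\colon\oM_{g_1,|I|+p}\times\oM_{g_2,|J|+p}\to\oM_{g,n}$ glues the last $p$ points pairwise, and unstable terms are omitted.
\end{theorem}
\begin{proof}
Orient the edges of each stable graph arbitrarily. On an edge $e=\{h,h'\}$, we have $-w(h)w(h')=w_e^2-rw_e$, and by (P1) the term $rw_e$ does not affect the constant term of~\eqref{eq:Pixton}. Hence
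$$
\sP_g(A)=\sum_{\Gamma\in G_{g,n}}\frac{1}{|\Aut(\Gamma)|}\xi_{\Gamma*}\left[\prod_{i=1}^ne^{a_i^2\psi_i/2}\prod_{e}f_e\left(\frac{\d}{\d q_e}\right)Z_\Gamma(b)\bigg|_{q=0}\right],\qquad f_e(w):=\frac{1-e^{w^2(\psi_h+\psi_{h'})/2}}{\psi_h+\psi_{h'}},
$$
where $b_v$ is the sum of the $a_i$ over the legs at $v$. This is polynomial in $A$ by Lemma~\ref{lemma:deletion}.

Differentiating the leg factors gives the first term on the right of~\eqref{eq:DE}. Differentiating $Z_\Gamma$ gives $-B_\Gamma$, where $v_1$ and $v_2$ are the vertices carrying the legs $s$ and $t$. Consider the term $\prod_{e\in K}\tau_e^{w_e}$ in~\eqref{eq:B}, and put $k_e:=\sigma_ew_e$. In this term, $Z_{\Gamma_1}$ and $Z_{\Gamma_2}$ are evaluated as if each $e\in K$ were cut into a leg of weight $-k_e$ on $\Gamma_1$ and a leg of weight $k_e$ on $\Gamma_2$. Moreover,
$$
f_e\left(\frac{\d}{\d q_e}\right)\left(-q_ee^{q_ew_e}\right)\Big|_{q_e=0}=-f_e'(w_e)=w_e\,e^{k_e^2\psi_h/2}e^{k_e^2\psi_{h'}/2}.
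$$
Together with the sign in $G_e^\pm$, this is $|k_e|$ times the factors of the two new legs. So the first product in~\eqref{eq:B} gives the tuples with all $k_e>0$, with coefficient $\prod|k_e|$. The second gives the tuples with all $k_e<0$, with coefficient $-\prod|k_e|$.

Finally, a stable graph with a cut into two connected parts and a numbering of $K$ is the same as a pair of stable graphs with $p=|K|$ additional numbered legs each, and this correspondence preserves automorphism groups. There are $p!$ numberings, so summing over $\Gamma_1$ and $\Gamma_2$ gives the second line of~\eqref{eq:DE}.
\end{proof}

\section{A formula for the $n$-point functions}\label{section:formula}

In this section, we show that equation~\eqref{eq:DE} determines the intersection numbers, and then we compute them.

\subsection{A characterization of the $n$-point functions}

Let $N$ be a set of $n\ge 2$ markings with $a_N=0$. Define
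\begin{gather}\label{eq:F}
F_N:=\frac{\delta_{n,2}}{z_N}+F_N^\st,\qquad F^\st_N:=\sum_{\substack{g,j\ge 0\\2g-2+n>0}}\hbar^{2g-2+n}\nu^{g-j}\int_{\oM_{g,n}}\frac{\sP_g^j(A)}{\prod_{i\in N}(1-z_i\psi_i)}.
\end{gather}
The role of (P2) is to ensure that no negative powers of $\nu$ occur here. Thus the $F_N$ form a {\it family}. By this we mean a collection of elements of $z_N^{-1}\mbQ[a,z][[\hbar,\nu]]$, restricted to $a_N=0$ and compatible with relabeling of the markings. For $I\ne\emptyset$ and $k\in\mbZ^p$, we write $F_I(k)$ for the function with the markings $I$ and $p$ further markings, at which $(a,z)=(k_1,0),\ldots,(k_p,0)$. We write $N0$ for $N$ with one new marking $0$, and put
$$
\nabla_i:=\frac{a_i}{z_i}-\nu\frac{\d}{\d a_i}.
$$

\begin{proposition}\label{proposition:unique}
The functions~\eqref{eq:F} form the only family with the following properties.
\begin{itemize}
\item[(i)] $F_N=\delta_{n,2}z_N^{-1}+\delta_{n,3}\hbar+O(\hbar^2)$, and the coefficient $F_N^{l,m}$ of $\nu^l\hbar^m$ is homogeneous of degree $l+m-1$ in $z$.
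\item[(ii)] $\d_{z_0}F_{N0}|_{a_0=z_0=0}=\hbar^2\d_\hbar F_N$.
\item[(iii)] For integer $A$ and distinct $s,t\in N$,
$$
(\nabla_s-\nabla_t)F_N=\sum_{\substack{I\sqcup J=N\\s\in I,\,t\in J}}\sum_{k\in C(a_I)}c(k)F_I(-k)F_J(k).
$$
\end{itemize}
\end{proposition}
\begin{proof}
Property (i) follows from $\dim\oM_{g,n}=3g-3+n$ and $\int_{\oM_{0,3}}1=1$. Property (ii) is the dilaton equation.

For (iii), take the part of~\eqref{eq:DE} in $H^{2j+2}(\oM_{g,n})$, multiply it by $\hbar^{2g-2+n}\nu^{g-j}/\prod(1-z_i\psi_i)$, integrate, and sum over $g$ and $j$. In a boundary term $\gl_*(\sP^{j_1}_{g_1}\otimes\sP^{j_2}_{g_2})$, we have $j=j_1+j_2+p-1$, so the exponents of $\hbar$ and $\nu$ are both additive. Since $\sP_g^0=1$, we obtain
$$
(\nabla_s-\nabla_t)F_N^\st=\frac{a_s}{z_s}F^\st_N\big|_{z_s=0}-\frac{a_t}{z_t}F^\st_N\big|_{z_t=0}+\sum_{\substack{I\sqcup J=N\\s\in I,\,t\in J}}\sum_{k\in C(a_I)}c(k)F^\st_I(-k)F^\st_J(k).
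$$
The first two terms on the right are the terms of (iii) with exactly one unstable factor. For $n=2$, each side of (iii) has one more term, equal to $a_s/(z_sz_t)$. This proves (iii).

Now consider any family satisfying (i)--(iii). Write (iii) for the set $N0$ and the pair $(s,0)$, put $a_0=0$, and take the coefficient of $z_0$. The term with $I=N$ is absent, because $C(0)=\emptyset$. By (ii), the result is
$$
\frac{a_s}{z_s}\hbar^2\d_\hbar F_N=\sum_{\substack{I\sqcup J=N\\s\in I}}\sum_{k\in C(a_I)}c(k)F_I(-k)\,\hbar^2\d_\hbar F_J(k)+\nu\,\d_{z_0}(\d_{a_s}-\d_{a_0})F_{N0}\big|_{a_0=z_0=0}.
$$
Take the coefficient of $\nu^l\hbar^{m+1}$ with $m\ge 2$. By (i), $F_I(-k)|_{\hbar=0}$ vanishes unless $I=\{s\}$ and $p=1$, in which case it equals $1/z_s$. Therefore
$$
m\frac{a_s}{z_s}\left(F_N^{l,m}-F^{l,m}_N\big|_{z_s=0}\right)
$$
is expressed through coefficients $F^{l',m'}$ with $(l',m')$ lexicographically smaller than $(l,m)$.

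Suppose that two families agree in all these smaller coefficients. Then the difference of their coefficients $F_N^{l,m}$ is independent of $z_s$ when $a_s\ne 0$, and hence for all $A$ by polynomiality. This holds for every $s$, and the difference is homogeneous in $z$ of degree $l+m-1>0$, so it is zero. The coefficients with $m\le 1$ are fixed by (i), and uniqueness follows by induction.
\end{proof}

\subsection{A sum over orderings}

In this subsection, $N$ is any nonempty set of $n$ markings, and the $a_i$ are independent variables. Put $\alpha_i:=a_i/z_i$, $\omega_{ij}:=a_iz_j-a_jz_i$ and $\omega_{IJ}:=a_Iz_J-a_Jz_I$. For an ordering $\rho=(i_1,\ldots,i_n)$ of $N$, let
$$
\phi_\rho:=\frac{\exp\left(\frac{\hbar}{2}\sum_{l<m}\omega_{i_li_m}\right)}{z_{i_1}\cdots z_{i_n}(\alpha_{i_1}-\alpha_{i_2})\cdots(\alpha_{i_{n-1}}-\alpha_{i_n})}.
$$
Define
$$
\Phi_N:=\sum_\rho\phi_\rho,\qquad H_N:=\frac{\hbar^2z_N^3}{24}-\frac{1}{2}\sum_{i\in N}z_i\frac{\d^2}{\d a_i^2},\qquad\Psi_N:=e^{\nu H_N}\Phi_N\in\mbQ(a,z)[[\hbar,\nu]].
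$$
For example, $\Psi_{\{i\}}=z_i^{-1}e^{\nu\hbar^2z_i^3/24}$. Of the two identities below, the first will give property~(iii), and the second will give the ncKdV equation.

\begin{lemma}\label{lemma:telescope}
We have
\begin{align}
(\nabla_s-\nabla_t)\Psi_N&=\sum_{\substack{I\sqcup J=N\\s\in I,\,t\in J}}\zeta(\hbar\omega_{IJ})\Psi_I\Psi_J\qquad\text{for distinct $s,t\in N$},\label{eq:A}\\
\d_\hbar\Psi_N&=\frac{1}{2}\sum_{I\sqcup J=N}e^{\hbar\omega_{IJ}/2}z_Iz_J\Psi_I\Psi_J+\frac{\nu\hbar}{12}z_N^3\Psi_N.\label{eq:ODE}
\end{align}
\end{lemma}
\begin{proof}
If $\rho$ is cut after the $m$-th place into orderings $\rho'$ of $I$ and $\rho''$ of $J$, then
$$
e^{\hbar\omega_{IJ}/2}\phi_{\rho'}\phi_{\rho''}=(\alpha_{i_m}-\alpha_{i_{m+1}})\phi_\rho.
$$
The sum over all places between $s$ and $t$ telescopes, so
\begin{gather}\label{eq:telescope}
\sum_{\substack{I\sqcup J=N\\s\in I,\,t\in J}}e^{\hbar\omega_{IJ}/2}\Phi_I\Phi_J=(\alpha_s-\alpha_t)\sum_{\rho:\ s\text{ precedes }t}\phi_\rho.
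\end{gather}
Subtracting the same identity with $s$ and $t$ interchanged gives~\eqref{eq:A} at $\nu=0$. Multiplying~\eqref{eq:telescope} by $z_sz_t/2$ and summing over $s\ne t$ gives~\eqref{eq:ODE} at $\nu=0$, because $z_sz_t(\alpha_s-\alpha_t)=\omega_{st}$.

Now apply $e^{\nu H_N}$ to these two identities. Let $D_I:=\sum_{i\in I}z_i\d_{a_i}$. Since $z_N^3=z_I^3+z_J^3+3z_Iz_Jz_N$, we have
$$
e^{-\hbar\omega_{IJ}/2}\circ H_N\circ e^{\hbar\omega_{IJ}/2}=H_I+H_J-\frac{\hbar}{2}(z_JD_I-z_ID_J).
$$
The operators on the right commute. Also $D_I\Phi_I=0$, because $D_I$ kills $\alpha_i-\alpha_j$ and $\omega_{ij}$ for $i,j\in I$. Hence
$$
e^{\nu H_N}\left(e^{\hbar\omega_{IJ}/2}\Phi_I\Phi_J\right)=e^{\hbar\omega_{IJ}/2}\Psi_I\Psi_J,
$$
and the same holds with $\omega_{JI}=-\omega_{IJ}$ in place of $\omega_{IJ}$. It remains to use the relations $e^{\nu H_N}\circ\alpha_s=\nabla_s\circ e^{\nu H_N}$ and $e^{\nu H_N}\circ\d_\hbar=\left(\d_\hbar-\frac{\nu\hbar}{12}z_N^3\right)\circ e^{\nu H_N}$.
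\end{proof}

\begin{lemma}\label{lemma:expansion}
For $n\ge 2$, we have $\Psi_N\in\mbQ[a,z][[\hbar,\nu]]$ and $\Psi_N=\delta_{n,2}\hbar+\delta_{n,3}\hbar^2z_N+O(\hbar^3)$. For $n\ge 1$, we have
\begin{gather}
\Psi_{N0}\big|_{z_0=0}=\frac{\zeta(\hbar a_0z_N)}{a_0}\Psi_N,\label{eq:primary}\\
\d_{z_0}\Psi_{N0}\big|_{a_0=z_0=0}=\hbar^2\d_\hbar\Psi_N.\label{eq:dilaton}
\end{gather}
\end{lemma}
\begin{proof}
For $n\ge 2$, equation~\eqref{eq:A} at $\nu=0$ shows that $\Phi_N$, and hence $\Psi_N$, vanishes at $\hbar=0$. So~\eqref{eq:ODE} computes $\Psi_N$ recursively in powers of $\hbar$, starting from $z_i\Psi_{\{i\}}=e^{\nu\hbar^2z_i^3/24}$. This gives polynomiality, the bound $\Psi_N=O(\hbar^{n-1})$, and the stated first terms.

Next, write~\eqref{eq:A} for the set $N0$ and a pair $(0,t)$:
\begin{multline*}
\left(\frac{a_0}{z_0}-\nu\d_{a_0}-\nabla_t\right)\Psi_{N0}=\zeta\big(\hbar(a_0z_N-a_Nz_0)\big)\frac{e^{\nu\hbar^2z_0^3/24}}{z_0}\Psi_N\\
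+\sum_{\substack{I\sqcup J=N\\t\in J}}\zeta\big(\hbar(\omega_{IJ}+a_0z_J-a_Jz_0)\big)\Psi_{I0}\Psi_J.
\end{multline*}
The coefficient of $z_0^{-1}$ is~\eqref{eq:primary}. In particular, $\Psi_{I0}|_{z_0=0}=\left(\hbar z_I+\frac{1}{24}\hbar^3z_I^3a_0^2+O(a_0^4)\right)\Psi_I$ for every $I$. Using this, we find that the coefficient of $a_0^1z_0^0$ is
$$
\d_{z_0}\Psi_{N0}\big|_{a_0=z_0=0}-\frac{\nu\hbar^3}{12}z_N^3\Psi_N=\hbar^2\sum_{\substack{I\sqcup J=N\\t\in J}}\cosh\left(\frac{\hbar\omega_{IJ}}{2}\right)z_Iz_J\Psi_I\Psi_J.
$$
Comparison with~\eqref{eq:ODE} gives~\eqref{eq:dilaton}.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{theorem:formula}
For $n\ge 2$ and $a_N=0$, we have
$$
F_N=\frac{\Psi_N}{\zeta(\hbar z_N)}.
$$
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:expansion}, the right-hand sides form a family. We check the three properties from Proposition~\ref{proposition:unique}.

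The first terms in (i) are given by Lemma~\ref{lemma:expansion}. For homogeneity, set $\deg z_i=1$, $\deg a_i=0$ and $\deg\hbar=\deg\nu=-1$. Then $\Phi_N$ has degree $-1$, while $\nu H_N$ and $\hbar z_N$ have degree $0$.

For (ii), equations~\eqref{eq:primary} and~\eqref{eq:dilaton} give
$$
\d_{z_0}\frac{\Psi_{N0}}{\zeta(\hbar(z_N+z_0))}\bigg|_{a_0=z_0=0}=\frac{\hbar^2\d_\hbar\Psi_N}{\zeta(\hbar z_N)}-\hbar^2z_N\Psi_N\frac{\zeta'(\hbar z_N)}{\zeta(\hbar z_N)^2}=\hbar^2\d_\hbar\frac{\Psi_N}{\zeta(\hbar z_N)}.
$$

For (iii), put $X:=\hbar z_I$ and $Y:=\hbar z_J$. By~\eqref{eq:primary}, the contribution of $(I,J)$ to the right-hand side of (iii) is
\begin{gather}\label{eq:banana}
\frac{\Psi_I\Psi_J}{\zeta(X)\zeta(Y)}\sum_{k\in C(a_I)}c(k)\prod_{l=1}^p\frac{\zeta(k_lX)\zeta(k_lY)}{k_l^2}.
\end{gather}
The sum over $k$ is odd in $a_I$. For $a_I>0$, it is the coefficient of $q^{a_I}$ in
$$
\exp\Bigg(\sum_{m\ge 1}\frac{\zeta(mX)\zeta(mY)}{m}q^m\Bigg)=\frac{(1-qe^{\frac{X-Y}{2}})(1-qe^{\frac{Y-X}{2}})}{(1-qe^{\frac{X+Y}{2}})(1-qe^{-\frac{X+Y}{2}})}=1+\zeta(X)\zeta(Y)\sum_{a\ge 1}\frac{\zeta(a(X+Y))}{\zeta(X+Y)}q^a.
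$$
Since $a_N=0$, we have $a_I(X+Y)=\hbar\omega_{IJ}$. So~\eqref{eq:banana} equals $\zeta(\hbar\omega_{IJ})\Psi_I\Psi_J/\zeta(\hbar z_N)$, and (iii) is equation~\eqref{eq:A} divided by $\zeta(\hbar z_N)$.
\end{proof}

\section{The formula implies the ncKdV hierarchy}

We now prove Theorem~\ref{theorem:main}. Write $w=w^\P$ and $u=u^\P$. These are formal power series in $\eps$, $\mu$ and the products $t^a_de^{iay}$, and the Moyal product is well defined on such series. Introduce the operators
$$
\cT:=\sum_{a,d}t^a_{d+1}\frac{\d}{\d t^a_d},\qquad\cE:=\eps\frac{\d}{\d\eps}+\sum_{a,d}t^a_d\frac{\d}{\d t^a_d}.
$$
They commute with $\eps\d_x$ and $\d_y$, so they are derivations of the Moyal product. By Lemma~\ref{lemma:pullback}, we have the string and dilaton equations $\d_xw=\cT w+1$ and $\d_{t_1}w=\cE w$. Hence also
\begin{gather}\label{eq:string}
(\d_x-\cT)u=1,\qquad(\d_{t_1}-\cE)u=0.
\end{gather}
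In particular, $\d_x^ku=\cT^ku+\delta_{k,1}$, and the same is true for $w$.

\subsection{The first equation}

\begin{proposition}\label{proposition:first}
The series $u$ satisfies equation~\eqref{eq:first}.
\end{proposition}
\begin{proof}
A series $f$ is determined by its $n$-point functions
$$
f_N:=\sum_{d_1,\ldots,d_n\ge 0}z_1^{d_1}\cdots z_n^{d_n}\frac{\d^nf}{\d t^{a_1}_{d_1}\cdots\d t^{a_n}_{d_n}}\bigg|_{t^*_*=0,\,y=0},\qquad N=\{1,\ldots,n\},\quad A\in\mbZ^n.
$$
On these functions, $\cT$, $\d_y$ and $\cE$ act as $z_N$, $ia_N$ and $n+\eps\d_\eps$, respectively. We have $w_\emptyset=0$, because $\dim\oM_{g,2}>g$ for $g\ge 1$.

Substitute $\hbar=\eps\mu$ and $\nu=\mu^{-2}$, so that $\hbar^{2g}\nu^{g-j}=\eps^{2g}\mu^{2j}$ and $\hbar\d_\hbar=\eps\d_\eps$. For $n\ge 1$, Theorem~\ref{theorem:formula} and two applications of~\eqref{eq:primary} give
$$
w_N=\hbar^{-n}F_N(0,-a_N)=\frac{S(\hbar a_Nz_N)}{S(\hbar z_N)}\,\hbar^{1-n}z_N\Psi_N.
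$$
The operator that takes $w$ to $u$ is even in $\d_x$, so we may replace $\d_x$ by $\cT$ in it. It then cancels the fraction above, and we get
\begin{gather}\label{eq:u}
u_\emptyset=0,\qquad u_N=\hbar^{1-n}z_N\Psi_N\quad\text{for $n\ge 1$}.
\end{gather}

We may also replace $\d_x$ by $\cT$ in the expansion of $u*u$. Indeed, this affects only the term of first order in $\eps\mu$, which vanishes in both cases by antisymmetry. Therefore
$$
(u*u)_N=\sum_{I\sqcup J=N}e^{\hbar\omega_{IJ}/2}u_Iu_J,
$$
and equation~\eqref{eq:ODE}, multiplied by $\hbar^{2-n}z_N$, says that
$$
(\cE-1)u=\frac{1}{2}\cT(u*u)+\frac{\eps^2}{12}\cT^3u.
$$
By~\eqref{eq:string}, we have $\cE u=\d_{t_1}u$, $\cT(u*u)=\d_x(u*u)-2u$ and $\cT^3u=u_{xxx}$. This gives~\eqref{eq:first}.
\end{proof}

\subsection{The higher equations}

It is a familiar principle that the $t_1$ flow determines the others; see~\cite{Wit91,BG16,BR23}. In our situation, the argument is as follows.

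\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $R_d:=\d_{t_d}u-K_d(u)$. By Proposition~\ref{proposition:first}, $R_1=0$. Suppose that $d\ge 2$ and $R_{d-1}=0$, and write $R=R_d$. We claim that
$$
(\d_x-\cT)R=0,\qquad\d_{t_1}R=(\cE+1)R,\qquad\d_{t_1}R=\d_x\left(\frac{u*R+R*u}{2}+\frac{\eps^2}{12}R_{xx}\right).
$$
For the first equation, note that $[\d_x-\cT,\d_{t_d}]=\d_{t_{d-1}}$, so~\eqref{eq:string} and~\eqref{eq:shift} give $(\d_x-\cT)R=R_{d-1}$. For the second, the derivation $\d_{t_1}-\cE$ kills $u$ and commutes with $\eps\d_x$ and $\eps\d_{t_d}$, so it kills $\eps R$. The third is the linearization of~\eqref{eq:first} at $u$. It is satisfied by $\d_{t_d}u$ because $u$ solves~\eqref{eq:first}, and by $K_d(u)$ because the flows commute.

Combining the three equations with $(\d_x-\cT)u=1$, we obtain
$$
\cE R=\frac{1}{2}\cT(u*R+R*u)+\frac{\eps^2}{12}\cT^3R.
$$
Grade the series by the eigenvalues of $\cE$, that is, by the total degree in $\eps$ and the $t^a_d$. Both $\cT$ and $*$ respect this grading, and all terms of $u$ have positive degree. So if $R\ne 0$, its component of lowest degree is killed by $\cE$, which means that $R|_{t^*_*=0,\,\eps=0}\ne 0$. But at $t^*_*=0$ and $\eps=0$, we have $K_d(u)=u^du_x/d!=0$. We also have $\d_{t_d}u=0$ there, because $u_{\{1\}}=e^{\eps^2z_1^3/24}$ by~\eqref{eq:u}. Hence $R=0$.
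\end{proof}

Let $u^\DR$ be defined in the same way as $u^\P$, with the DR cycles $\DR_g(A)$ in place of the classes $\sum_j\mu^{2j}\sP_g^j(A)$ and with $\mu=1$. The next statement is Conjecture~1 of~\cite{BR22}.

\begin{corollary}
The series $u^\DR|_{\eps\mapsto\eps\mu}$ satisfies the equations $\frac{\d u}{\d t_d}=\d_x\frac{u^{*(d+1)}}{(d+1)!}$, $d\ge 1$.
\end{corollary}
\begin{proof}
In Theorem~\ref{theorem:main}, replace $(\eps,\mu)$ by $(c\eps,\mu/c)$ and then put $c=0$. The Moyal product is unchanged, and $K_d$ reduces to its leading term. In $\cF^\P$, only the classes $\sP^g_g(A)$ remain, and they are equal to $\DR_g(A)$ by~\cite[Theorem~1]{JPPZ17}.
\end{proof}

\section{Special cases and a check}

This section is not needed for the proof. It compares our formulas with known results.\\

At $\nu=0$, Theorem~\ref{theorem:formula} is the formula of~\cite{BSSZ15} for psi integrals over DR cycles, written as in~\cite[Proposition~3.1]{AHS19}. For $n=2$ and $z_2=0$, Theorem~\ref{theorem:formula} and~\eqref{eq:primary} give
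$$
\sum_{g\ge 1}\sum_{j=0}^g\left(\int_{\oM_{g,2}}\sP_g^j(a,-a)\psi_1^{3g-1-j}\right)\mu^{2j}z^{3g-1-j}=\frac{1}{z}\left(\frac{S(a\mu z)}{S(\mu z)}e^{z^3/24}-1\right),
$$
as predicted in~\cite[Section~5]{BR22} and confirmed in~\cite{BR23}.\\

Let us also test~\eqref{eq:DE} on a class of intermediate degree. Take $g=2$ and $A=(a,-a)$, and integrate the part of~\eqref{eq:DE} in $H^4(\oM_{2,2})$ against $\psi_1^3$. Formula~\eqref{eq:Pixton} and the known psi integrals in genus at most $2$ give
$$
\int_{\oM_{2,2}}\sP^1_2(a,-a)\psi_1^4=\frac{a^2-1}{576},\qquad\int_{\oM_{2,2}}\sP^1_2(a,-a)\psi_1^3\psi_2=\frac{11a^2}{2880}-\frac{1}{192}.
$$
The only boundary terms that contribute have $p=2$, $g_1=1$ and $g_2=0$, and they add up to $(a^3-a)/288$. So the right-hand side of~\eqref{eq:DE} gives $\frac{a^3}{480}-\frac{a}{288}$. This is indeed the derivative of the integral
$$
\int_{\oM_{2,2}}\DR_2(a,-a)\psi_1^3=\frac{a^4}{1920}-\frac{a^2}{576}+\frac{7}{5760}
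$$
computed in~\cite{BSSZ15}.

\end{document}
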